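\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{conventions}{Conventions}

\renewcommand{\aa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\mm}{\mathbf m}
\newcommand{\pp}{\mathbf p}
\newcommand{\kk}{\Bbbk}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
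\newcommand{\symm}{\mathcal S}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\inn}{\operatorname{In}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lad}{\operatorname{lad}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\rr}[1]{\textcolor{red}{\mathbf{#1}}}

\begin{document}

\title[Standard Monomials via Grassmann Necklaces]{Standard Monomials for Positroid Varieties\\ via Grassmann Necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Almousa, Gao and Huang that describes the standard monomials of a positroid variety by forbidden generalized antidiagonals. The lengths of the longest antidiagonals of a tableau determine a Grassmann necklace. The necklace gives an irreducible family of subspaces, to which Hodge's induction applies directly. The proof handles all rank conditions at once, holds in every characteristic, and also yields the Gr\"obner basis. Its one geometric input is the irreducibility of matrix Schubert varieties.
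\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Hodge \cite{Hodge} showed that rectangular semistandard tableaux index a basis of the homogeneous coordinate ring of the Grassmannian $\gr(k,n)$, and he determined which of them give a basis for each Schubert variety. The same question can be asked for \emph{positroid varieties} \cite{Pos,KLS13}, which are cut out by rank conditions on cyclic intervals of coordinates.

Knutson--Lam--Speyer \cite[Theorem~7.1]{KLS14} gave a first answer, obtained from the standard monomial theory of Richardson varieties \cite{LL,BL}: a tableau is standard when its columns lift to a chain in a certain Bruhat interval. Lam \cite{Lam} found a different basis, consisting of dual canonical basis elements. Almousa--Gao--Huang \cite{AGH} then gave a criterion for standardness that can be read off the tableau, together with a Gr\"obner basis. Chang--Enugandla--Hlavinka \cite{CEH} have since used that Gr\"obner basis to construct toric degenerations.

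The proof in \cite{AGH} starts from the chain criterion. It computes the Bruhat interval of a single rank condition in four cases, lifts tableaux to chains by an algorithm, treats wrapped-around intervals by a further four-case computation, and passes to intersections using minimal lifts in Bruhat order. The goal of this paper is a direct proof. It has three features.
\begin{itemize}
\item It assumes no standard monomial theory. Neither the chain criterion nor the results behind it are used, and Hodge's basis is recovered as a special case.
\item It treats any collection of cyclic rank conditions in one argument, with no computation in Bruhat order.
\item It works in every characteristic.
\end{itemize}

\subsection{Standard monomials and Gr\"obner bases}
For a cyclic interval $S\subseteq[n]$, let $\Pi_{S\le r}\subseteq\gr(k,n)$ consist of the subspaces whose projection to the coordinates in $S$ has dimension at most $r$. We identify a monomial $\mm$ in the Pl\"ucker variables with a tableau having one column for each factor, and we write $\mm^\vee$ for the result of complementing every column. A \emph{generalized antidiagonal} is a strictly increasing sequence of entries that moves strictly down and weakly left. Standard monomials are taken with respect to the Hodge degeneration, recalled in Section~\ref{sec:background}.

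The following is \cite[Theorem~A]{AGH}, stated over an arbitrary algebraically closed field.

\begin{thmA}[Theorem~\ref{thm:main}]
Let $X=\bigcap_i\Pi_{S_i\le r_i}$ be nonempty; for instance, $X$ may be any positroid variety, presented in this form in any way. A monomial $\mm$ is standard for $X$ if and only if it is semistandard and, for every $i$,
\begin{enumerate}[(1)]
\item if $S_i$ is an interval, then $\mm$ has no generalized antidiagonal of length $r_i+1$ with entries in $S_i$;
\item if $S_i$ wraps around, then $\mm^\vee$ has no generalized antidiagonal of length $r_i^\vee+1$ with entries in $[n]\setminus S_i$, where $r_i^\vee=n-k-|S_i|+r_i$.
\end{enumerate}
In particular, $\mm$ is standard for $X$ if and only if it is standard for $\gr(k,n)$ and for every $\Pi_{S_i\le r_i}$.
\end{thmA}

The same proof gives \cite[Theorem~B]{AGH}, with the polynomials normalized so that it holds in all characteristics. We do not revisit the results of \cite{AGH} on promotion, evacuation and characters.

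\begin{thmB}[Theorem~\ref{thm:gb}]
The ideal of $X$ has a Gr\"obner basis formed by the straightening relations and the polynomials obtained by antisymmetrizing the forbidden antidiagonals of the minimal tableaux that violate \textup{(1)} or \textup{(2)}.
\end{thmB}

\begin{example}
For $\Pi_{\{2,3\}\le1}\subset\gr(2,4)$, the Gr\"obner basis consists of the Pl\"ucker quadric and
\[
\ytableausetup{centertableaux,boxsize=1.2em}
\ytableaushort{{\rr2},{\rr3}}\ ,\qquad\qquad
\ytableaushort{1{\rr2},{\rr3}4}\;-\;\ytableaushort{1{\rr3},{\rr2}4}\ .
\]
The standard monomials are the semistandard ones divisible by neither $[23]$ nor $[13][24]$.
\end{example}

\subsection{The method and its sources}
A forbidden antidiagonal gives a relation because an alternating form vanishes on dependent vectors. The substance of Theorem~A is the converse. To prove it, we construct a variety from the tableau. An uncrossing inequality shows that the antidiagonal lengths of $\mm$ and $\mm^\vee$, taken over all intervals, fit together into a Grassmann necklace. They are therefore the rank bounds of a matrix Schubert variety. From it we obtain an irreducible family $Y_\mm$ of subspaces satisfying every rank condition that $\mm$ obeys. Deleting the first column of $\mm$ shrinks the family, and induction on the degree shows that no polynomial with leading monomial $\mm$ vanishes on $Y_\mm$.

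Theorems~A and~B, the antisymmetrized polynomials and the computation of their leading terms are due to Almousa--Gao--Huang. Section~\ref{subsec:relations} follows \cite[Section~5]{AGH}, except that a wedge product replaces a double induction. They also show that there is a smallest positroid variety for which a given tableau is standard \cite[Section~4.2]{AGH}. That construction, which is in the spirit of the keys of Lascoux--Sch\"utzenberger \cite{LS}, is the closest antecedent of $Y_\mm$.

Grassmann necklaces were introduced by Postnikov \cite{Pos}. Our uncrossing inequality is a form of the Monge property of longest increasing subsequences, which is well known in string comparison; see Tiskin \cite{Tis}. Slicing a Schubert variety by a unipotent group is a familiar device \cite[Appendix]{KL}. The final induction is the classical linear independence argument of standard monomial theory, which goes back to Hodge; see \cite{Lax} for an elementary account for Schubert varieties. Our contribution is to read the necklace directly off the tableau and to use it in place of the chain criterion.

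\section{Pl\"ucker coordinates and positroid varieties}\label{sec:background}

\begin{conventions}
The field $\kk$ is algebraically closed and $0<k<n$. For integers $0\le x\le y\le n$ we write $[x]=\{1,\dots,x\}$ and $(x,y]=[y]\setminus[x]$. For $S\subseteq[n]$ we write $S^\vee=[n]\setminus S$, and $\kk^S\subseteq\kk^n$ is the coordinate subspace. The submatrix of $g$ with rows $A$ and columns $C$ is $g_{A,C}$.
\end{conventions}

\subsection{Tableaux and the term order}
Let $R(k,n)$ be the polynomial ring over $\kk$ with one variable $[\aa]$ for each $k$-subset $\aa\subseteq[n]$. As usual, the bracket extends to sequences of length $k$ as an alternating symbol. The \textbf{Pl\"ucker poset} compares $k$-subsets entry by entry after sorting. Equivalently,
\[
\aa\le\bb\iff |\aa\cap[y]|\ge|\bb\cap[y]|\ \text{ for all }y.
\]
A monomial is \textbf{semistandard} if it can be written as $\mm=[\aa_1]\cdots[\aa_d]$ with $\aa_1\le\dots\le\aa_d$. We always use this ordering, and we view $\mm$ as the tableau with columns $\aa_1,\dots,\aa_d$ from left to right.

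Fix a linear extension $\prec$ of the Pl\"ucker poset, and let $<_\omega$ be the associated degree reverse lexicographic order. Thus, for distinct monomials of the same degree,
\begin{equation}\label{eq:revlex}
\mm'<_\omega\mm\iff
\begin{array}{l}
\text{the $\prec$-first variable whose exponents in $\mm$ and $\mm'$ differ}\\
\text{has the larger exponent in $\mm'$.}
\end{array}
\end{equation}
For a closed subset $X\subseteq\gr(k,n)$, let $\cJ_X\subseteq R(k,n)$ be its homogeneous vanishing ideal. The initial ideal $\inn_\omega(\cJ_X)$ defines the \textbf{Hodge degeneration} of $X$, and the monomials outside it are \textbf{standard} for $X$. In other words, $\mm$ is standard when no homogeneous polynomial with leading monomial $\mm$ vanishes on $X$.

\subsection{Cyclic rank conditions and duality}
For a subspace $V\subseteq\kk^n$, let $\rank_S(V)$ be the dimension of its projection to $\kk^S$. For $V\in\gr(k,n)$ we have
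\begin{equation}\label{eq:kernel}
\rank_S(V)=k-\dim(V\cap\kk^{S^\vee}).
\end{equation}
A \textbf{cyclic interval} is either an \textbf{interval} $(x,y]$ or a \textbf{wrapped-around interval} $(y,x]^\vee$ with $0<y<x<n$. A cyclic interval $S$ and an integer $r$ give a \textbf{cyclic rank condition} $S\le r$, with locus
\[
\Pi_{S\le r}=\{V\in\gr(k,n):\rank_S(V)\le r\}.
\]
Positroid varieties are nonempty intersections of such loci; this is one of their equivalent definitions \cite{KLS13}, \cite[Section~3]{AGH}. We use nothing else about them.

Let $F\mapsto F^\vee$ be the ring isomorphism between $R(k,n)$ and $R(n-k,n)$ given by $[\aa]\mapsto[\aa^\vee]$. Complementation reverses the Pl\"ucker poset, so if $\mm$ has columns $\aa_1\le\dots\le\aa_d$, then $\mm^\vee$ has columns $\aa_d^\vee\le\dots\le\aa_1^\vee$. Let $V^\perp$ be the orthogonal complement of $V$ for the form $\sum_i(-1)^iv_iv'_i$. By Jacobi's identity for complementary minors, $[\aa^\vee](V^\perp)=[\aa](V)$ up to a nonzero scalar independent of $\aa$. The annihilator in $\kk^{S^\vee}$ of the projection of $V^\perp$ is $V\cap\kk^{S^\vee}$. Hence \eqref{eq:kernel} gives $\rank_{S^\vee}(V^\perp)=n-k-|S|+\rank_S(V)$, and
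\begin{equation}\label{eq:dual}
\rank_S(V)\le r\iff\rank_{S^\vee}(V^\perp)\le r^\vee,\qquad\text{where } r^\vee:=n-k-|S|+r.
\end{equation}
We always assume $r\ge0$ and $r^\vee\ge0$, since otherwise $\Pi_{S\le r}$ is empty.

\subsection{Matrix Schubert varieties}
We quote one classical theorem.

\begin{theorem}[{\cite[Proposition~3.3]{Fulton}, \cite[Theorem~15.31]{MS}}]\label{thm:msv}
Let $\cC$ be a maximal chain of subsets of $[n]$, and let $w$ be a permutation of $[n]$. The set of $n\times n$ matrices $g$ such that
\[
\rank g_{[y],C}\le|w(C)\cap[y]|\qquad\text{for all }y\in[n]\text{ and }C\in\cC
\]
is irreducible.
\end{theorem}

The references take $\cC$ to be the chain of initial segments, and the general case differs by a permutation of the columns. Note that the permutation matrix with ones in the positions $(w(j),j)$ attains every one of the bounds.

\section{Standard monomials for positroid varieties}\label{sec:standard}

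In this section we prove Theorem~A. After stating it, we construct the relations in Section~\ref{subsec:relations}, the necklace in Section~\ref{subsec:necklace}, and the family $Y_\mm$ in Section~\ref{subsec:family}.

\begin{definition}\label{def:antidiag}
A \textbf{marking} of a list of $k$-subsets $\aa_1,\dots,\aa_d$ is a choice of possibly empty subsets $D_t\subseteq\aa_t$ such that every element of $D_t$ exceeds every element of $D_{t'}$ whenever $t<t'$. Its set of entries is $D=D_1\sqcup\dots\sqcup D_d$, and its length is $|D|$. We also write $D$ for the marking itself.

A \textbf{generalized antidiagonal} of a semistandard monomial $\mm$ is a marking of its columns. Let $\lad_\mm(S)$ be the greatest length of one with entries in $S$. We say that $\mm$ \textbf{obeys} the cyclic rank condition $S\le r$ if
\[
\lad_\mm(S)\le r\ \text{ when $S$ is an interval},\qquad
\lad_{\mm^\vee}(S^\vee)\le r^\vee\ \text{ when $S$ wraps around}.
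\]
\end{definition}

Read in increasing order, the marked entries move weakly left. In a semistandard tableau they must then move strictly down, so this agrees with the definition in \cite{AGH}.

\begin{theorem}\label{thm:main}
Let $X=\bigcap_i\Pi_{S_i\le r_i}\subseteq\gr(k,n)$ be a nonempty set defined by cyclic rank conditions. A monomial is standard for $X$ if and only if it is semistandard and obeys every $S_i\le r_i$.
\end{theorem}

The last sentence of Theorem~A follows by applying this to $X$, to each $\Pi_{S_i\le r_i}$, and to $\gr(k,n)$, which is the case of no conditions.

\subsection{Relations from generalized antidiagonals}\label{subsec:relations}
Let $D$ be a marking of $\aa_1,\dots,\aa_d$. For $\sigma$ in the symmetric group $\symm_D$, let $\sigma\aa_t$ be the sequence obtained by listing $\aa_t$ in increasing order and replacing each $s\in D_t$ by $\sigma(s)$. Put $H=\symm_{D_1}\times\dots\times\symm_{D_d}$ and
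\[
\pp_D=\sum_{\sigma H\in\symm_D/H}\sgn(\sigma)\,[\sigma\aa_1]\cdots[\sigma\aa_d].
\]
Since brackets are alternating, each term depends only on the coset. The trivial coset contributes $[\aa_1]\cdots[\aa_d]$.

\begin{lemma}\label{lem:alternant}
The polynomial $\pp_D$ vanishes at every $V\in\gr(k,n)$ with $\rank_D(V)<|D|$. In each nonzero term with $\sigma\notin H$, the first column that changes becomes strictly smaller in the Pl\"ucker poset, and the last column that changes becomes strictly larger.
\end{lemma}

\begin{proof}
Write $V$ as the row span of a matrix with columns $v_1,\dots,v_n\in\kk^k$. Fixing the unmarked vectors in the determinant $[\aa_t]$ gives an alternating form $\eta_t$ of degree $|D_t|$ on $\kk^k$. By the shuffle formula for wedge products, $\pp_D$ evaluates to $(\eta_d\wedge\dots\wedge\eta_1)(v_s:s\in D)$. This is zero when the vectors $v_s$ are dependent.

If $t$ is the first index with $\sigma(D_t)\ne D_t$, then $\sigma(D_t)$ lies in $D_t\cup\dots\cup D_d$, and $D_t$ consists of the largest elements of this union. So column $t$ becomes smaller. If $t$ is the last such index, then $\sigma(D_t)$ lies in $D_1\cup\dots\cup D_t$, and $D_t$ consists of the smallest elements. So column $t$ becomes larger.
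\end{proof}

\begin{prop}\label{prop:relations}
Let $\mm$ be semistandard, and let $S\le r$ be a cyclic rank condition.
\begin{enumerate}[(a)]
\item If $\aa$ and $\bb$ are incomparable, then $[\aa][\bb]$ is the leading monomial of a quadric vanishing on $\gr(k,n)$.
\item If $D\subseteq S$ is a generalized antidiagonal of $\mm$ of length $r+1$, then $\pp_D$ vanishes on $\Pi_{S\le r}$ and has leading term $\mm$.
\item If $D\subseteq S^\vee$ is a generalized antidiagonal of $\mm^\vee$ of length $r^\vee+1$, then $\pp_D^\vee$ vanishes on $\Pi_{S\le r}$ and has leading term $\mm$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), say $\aa\prec\bb$, with entries $a_1<\dots<a_k$ and $b_1<\dots<b_k$. Choose $j$ with $a_j>b_j$, and take $\pp_D$ for the marking $D_1=\{a_j,\dots,a_k\}$, $D_2=\{b_1,\dots,b_j\}$ of the list $\aa,\bb$. It has length $k+1$. In all three parts the vanishing now follows from Lemma~\ref{lem:alternant}, which in (c) is applied to $V^\perp$ using \eqref{eq:dual}.

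Compare the asserted leading term with any other nonzero term. In (a) and (b), cancel the columns before the first one that changes. The other term then contains a variable that strictly precedes all the remaining variables of the asserted leading term, so it is smaller by \eqref{eq:revlex}. In (c), cancel the columns of $\mm^\vee$ after the last one that changes. Since complementation reverses the Pl\"ucker poset, the same conclusion holds.
\end{proof}

The quadrics in (a) are, up to sign, \textbf{straightening relations} in the sense of \cite{SW}.

\subsection{The Grassmann necklace of a tableau}\label{subsec:necklace}
Fix a semistandard monomial $\mm=[\aa_1]\cdots[\aa_d]$ with $d\ge1$. Write $\cc=\aa_d$ for its last column, and let $\mm'=\mm/[\aa_1]$. Set $h_t(z)=|\aa_t\cap[z]|$. Then $h_1\ge\dots\ge h_d$, with equality throughout at $z=0$ and at $z=n$.

For $0\le x,y\le n$, a \textbf{path} from $x$ to $y$ is a weakly increasing or weakly decreasing sequence of integers $x=z_d,z_{d-1},\dots,z_0=y$. Its \textbf{weight} is
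\begin{equation}\label{eq:weight}
\sum_{t=1}^d\bigl(h_t(z_{t-1})-h_t(z_t)\bigr)
=h_1(y)-h_d(x)-\sum_{t=1}^{d-1}\bigl(h_t(z_t)-h_{t+1}(z_t)\bigr).
\end{equation}
Let $L(x,y)=L_\mm(x,y)$ be the greatest weight of a path from $x$ to $y$. In particular $L(x,x)=0$. This one function records the antidiagonals of both $\mm$ and $\mm^\vee$.

\begin{lemma}\label{lem:lad}
We have
\[
L(x,y)=\begin{cases}
\lad_\mm\bigl((x,y]\bigr)&\text{if }x\le y,\\
\lad_{\mm^\vee}\bigl((y,x]\bigr)-(x-y)&\text{if }y\le x.
\end{cases}
\]
Hence $\mm$ obeys $(x,y]\le r$ if and only if $L(x,y)\le r$, and it obeys the wrapped-around condition $(y,x]^\vee\le r$ if and only if $k+L(x,y)\le r$.
\end{lemma}

\begin{proof}
Let $x\le y$. A path gives the marking $D_t=\aa_t\cap(z_t,z_{t-1}]$, whose length is the weight of the path. Conversely, any marking with entries in $(x,y]$ is contained in one of this form: take $z_t=\max(\{x\}\cup D_{t+1}\cup\dots\cup D_d)$ for $1\le t\le d$. This proves the first case.

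Let $y\le x$. The same argument applies to the markings $\aa_t^\vee\cap(z_{t-1},z_t]$ of $\mm^\vee$, whose columns appear in the reverse order. Since
\[
|\aa_t^\vee\cap(z_{t-1},z_t]|=(z_t-z_{t-1})+h_t(z_{t-1})-h_t(z_t),
\]
the length of such a marking is $x-y$ plus the weight of the path. Finally, for $S=(y,x]^\vee$ we have $r^\vee=(x-y)-k+r$.
\end{proof}

Adding one value to a set $S$ raises $\lad(S)$ by $0$ or $1$. So in both cases of Lemma~\ref{lem:lad}, the difference $L(x,y)-L(x,y-1)$ is $0$ or $1$. For $0\le x\le n$, define
\[
I_x=\{y\in[n]:L(x,y)-L(x,y-1)=1\}.
\]
The next lemma is the key step. It shows that these sets form a Grassmann necklace \cite[Section~16]{Pos}, that is, a cyclic sequence of $k$-subsets with property (b).

\begin{lemma}\label{lem:necklace}
The sets $I_0,\dots,I_n$ have the following properties.
\begin{enumerate}[(a)]
\item $|I_x\cap[y]|=|\cc\cap[x]|+L(x,y)$ for all $x,y$. Moreover $|I_x|=k$ and $I_0=I_n=\aa_1$.
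\item $I_{x-1}\setminus\{x\}\subseteq I_x$ for $1\le x\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The right side of \eqref{eq:weight} shows that $L(x,y)\le h_1(y)-h_d(x)$. If one endpoint is $0$ or $n$, then equality holds, because we may put $z_1,\dots,z_{d-1}$ at that endpoint. In particular $L(x,0)=-h_d(x)$, and so
\[
|I_x\cap[y]|=L(x,y)-L(x,0)=|\cc\cap[x]|+L(x,y).
\]
This equals $h_1(y)$ when $y=n$ or $x\in\{0,n\}$, which gives the remaining assertions.

(b) It suffices to show that for $y\in[n]$ with $y\ne x$,
\[
L(x-1,y)+L(x,y-1)\le L(x-1,y-1)+L(x,y).
\]
Take paths of greatest weight from $x-1$ to $y$ and from $x$ to $y-1$. Both are weakly increasing if $x<y$, and both are weakly decreasing if $x>y$. Hence their termwise minimum is a path from $x-1$ to $y-1$, and their termwise maximum is a path from $x$ to $y$. The weight is a sum of functions of the individual $z_t$, so the new pair has the same total weight as the old one.
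\end{proof}

\subsection{An irreducible family of subspaces}\label{subsec:family}
We now use the values of $L$ as rank bounds.

\begin{construction}\label{const:family}
Let $Z_\mm$ be the set of $n\times n$ matrices $g$ such that
\begin{align}
\rank g_{[y],\,\cc\cap[x]}&\le|\cc\cap[x]|+L(x,y)&&\text{for }0\le y\le x\le n,\label{eq:cap}\\
\rank g_{[y],\,\cc\cup[x]}&\le x+L(x,y)&&\text{for }0\le x\le y\le n.\label{eq:cup}
\end{align}
Let $Y_\mm$ be the set of upper unitriangular matrices in $Z_\mm$. For $u\in Y_\mm$, let $V(u)\in\gr(k,n)$ be the span of the columns of $u$ indexed by $\cc$. We regard elements of $R(k,n)$ as functions on $Y_\mm$ through the Pl\"ucker coordinates $[\bb](u)=\det u_{\bb,\cc}$ of $V(u)$.
\end{construction}

\begin{example}
Let $\mm=[12][34]$ in $\gr(2,4)$. Then $(I_0,\dots,I_4)=(12,24,34,24,12)$, and $Y_\mm$ is defined by $u_{13}=0$ and $u_{24}=u_{23}u_{34}$. The plane $V(u)$ is spanned by $(0,u_{23},1,0)$ and $(u_{14},0,0,1)$. It satisfies the conditions $\{2,3\}\le1$ and $\{4,1\}\le1$, both of which $\mm$ obeys. The subfamily $Y_{[34]}$ is the locus $u_{14}=u_{23}=0$.
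\end{example}

\begin{prop}\label{prop:family}
The set $Y_\mm$ has the following properties.
\begin{enumerate}[(a)]
\item It contains the identity matrix, and it contains $Y_{\mm'}$ if $d\ge2$.
\item It is irreducible.
\item The function $[\aa_1]$ is not identically zero on $Y_\mm$, while $[\bb]$ vanishes on $Y_\mm$ for every $\bb\prec\aa_1$.
\item If $\mm$ obeys $S\le r$, then $V(u)\in\Pi_{S\le r}$ for all $u\in Y_\mm$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $Z_\mm$ is a matrix Schubert variety. By Lemma~\ref{lem:necklace}(b) and the equality $I_n=I_0$, there are two chains of sets
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccc}
\cc\cap[0]&\subseteq&\cdots&\subseteq&\cc\cap[n]&=&\cc\cup[0]&\subseteq&\cdots&\subseteq&\cc\cup[n],\\[3pt]
I_0\cap[0]&\subseteq&\cdots&\subseteq&I_n\cap[n]&=&I_0\cup[0]&\subseteq&\cdots&\subseteq&I_n\cup[n].
\end{array}
\]
Up to repetitions, the first is a maximal chain $\cC$. Corresponding sets have the same size, since $|I_x\cap[x]|=|\cc\cap[x]|$ and $|I_x|=|\cc|$ by Lemma~\ref{lem:necklace}(a). So a unique permutation $w$ carries the first chain to the second. By Lemma~\ref{lem:necklace}(a) again, the right sides of \eqref{eq:cap} and \eqref{eq:cup} equal $|w(C)\cap[y]|$ for $C=\cc\cap[x]$ and $C=\cc\cup[x]$ respectively. For the omitted values of $y$, the number $|w(C)\cap[y]|$ is $|C|$ in the first case and $y$ in the second, so it imposes no condition. By Theorem~\ref{thm:msv}, $Z_\mm$ is irreducible, and it contains a matrix attaining every bound.

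(a) If $d=1$, then every $I_x$ equals $\cc$, so $w$ is the identity and $Y_\mm$ contains the identity matrix. If $d\ge2$, repeating the final term of a path for $\mm'$ gives a path for $\mm$ of the same weight. Thus $L_{\mm'}\le L_\mm$. The two tableaux have the same last column, so $Y_{\mm'}\subseteq Y_\mm$, and the identity lies in $Y_\mm$ by induction.

(b) Let $Z^\circ\subseteq Z_\mm$ be the open subset where all leading principal minors are nonzero. It contains $Y_\mm$, so it is nonempty and irreducible. By Gaussian elimination, each $g\in Z^\circ$ factors uniquely as $g=\ell u$, with $\ell$ invertible lower triangular and $u$ upper unitriangular, and $g\mapsto u$ is a morphism. Since $g_{[y],C}=\ell_{[y],[y]}\,u_{[y],C}$, we have
\begin{equation}\label{eq:sameranks}
\rank u_{[y],C}=\rank g_{[y],C}\qquad\text{for all $y$ and $C$.}
\end{equation}
Hence the morphism maps $Z^\circ$ onto $Y_\mm$, and $Y_\mm$ is irreducible.

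(c) The case $x=0$ of \eqref{eq:cup} reads $\rank g_{[y],\cc}\le h_1(y)$. If $[\bb](u)\ne0$ for some $u\in Y_\mm$, then $|\bb\cap[y]|\le\rank u_{[y],\cc}\le h_1(y)$ for all $y$, so $\bb\ge\aa_1$. This proves the second assertion.

The matrices with $\rank g_{[y],\cc}=h_1(y)$ for all $y$ form a nonempty open subset of $Z_\mm$, which must meet $Z^\circ$. By \eqref{eq:sameranks}, some $u\in Y_\mm$ has these ranks. Each row of $u_{[n],\cc}$ indexed by $\aa_1$ then lies outside the span of the rows above it, so $[\aa_1](u)\neq0$.

(d) Write $V=V(u)$. Suppose $S=(x,y]$. The first $x$ columns of $u$ span $\kk^{[x]}$, so the columns indexed by $\cc\cup[x]$ span $V+\kk^{[x]}$. Thus \eqref{eq:cup} says that $x+\rank_S(V)\le x+L(x,y)$, and $L(x,y)\le r$ by Lemma~\ref{lem:lad}.

Suppose $S=(y,x]^\vee$ wraps around. The columns of $u$ indexed by $\cc\cap[x]$ are independent and lie in $V\cap\kk^{[x]}$. By \eqref{eq:cap}, the projection of their span to $\kk^{[y]}$ has a kernel of dimension at least $-L(x,y)$. This kernel lies in $V\cap\kk^{(y,x]}$. So \eqref{eq:kernel} and Lemma~\ref{lem:lad} give $\rank_S(V)\le k+L(x,y)\le r$.
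\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to run Hodge's induction on the nested families.

\begin{lemma}\label{lem:hodge}
Let $\mm$ be semistandard of degree $d\ge1$. A homogeneous polynomial $F$ with leading monomial $\mm$ is not identically zero on $Y_\mm$.
\end{lemma}

\begin{proof}
We use induction on $d$. Delete from $F$ every term involving a variable $[\bb]$ with $\bb\prec\aa_1$. This does not change the leading monomial, and by Proposition~\ref{prop:family}(c) it does not change the function on $Y_\mm$. Every remaining monomial is divisible by $[\aa_1]$, since otherwise it would exceed $\mm$ by \eqref{eq:revlex}. So we may assume that $F=[\aa_1]\,G$, where $G$ has leading monomial $\mm'$.

If $d=1$, then $G$ is a nonzero constant. If $d\ge2$, then by induction $G$ is not identically zero on $Y_{\mm'}\subseteq Y_\mm$; here polynomials are evaluated in the same way on both sets, because $\cc$ is the same. Thus $[\aa_1]$ and $G$ are nonzero functions on the irreducible variety $Y_\mm$, and so is their product.
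\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(\Longrightarrow)$: A monomial that is not semistandard has two incomparable factors, so it lies in $\inn_\omega(\cJ_X)$ by Proposition~\ref{prop:relations}(a). If a semistandard monomial fails to obey some $S_i\le r_i$, shorten an offending antidiagonal to length $r_i+1$ or $r_i^\vee+1$ as appropriate. The monomial then lies in $\inn_\omega(\cJ_X)$ by Proposition~\ref{prop:relations}(b) or (c).

$(\Longleftarrow)$: The monomial $1$ is standard because $X$ is nonempty. Let $\mm$ be a semistandard monomial of positive degree that obeys every $S_i\le r_i$. By Proposition~\ref{prop:family}(d), we have $V(u)\in X$ for all $u\in Y_\mm$. By Lemma~\ref{lem:hodge}, no homogeneous polynomial with leading monomial $\mm$ vanishes on $X$.
\end{proof}

\section{Gr\"obner bases for positroid varieties}\label{sec:gb}

We now deduce Theorem~B. Call a semistandard monomial a \textbf{minimal violation} of $S\le r$ if it does not obey $S\le r$ but all of its proper divisors do. Every column of a minimal violation, or of its complement in the wrapped-around case, meets any offending antidiagonal. So its degree is at most $n$, and there are finitely many minimal violations. For each one, take the polynomial of Proposition~\ref{prop:relations}(b) if $S$ is an interval, and that of Proposition~\ref{prop:relations}(c) if $S$ wraps around, for any choice of $D$. Let $\mathcal G_{S\le r}$ be the resulting set.

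\begin{theorem}\label{thm:gb}
Let $X=\bigcap_i\Pi_{S_i\le r_i}$ be nonempty. The straightening relations together with $\bigcup_i\mathcal G_{S_i\le r_i}$ form a Gr\"obner basis of $\cJ_X$ for $<_\omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:relations}, these polynomials lie in $\cJ_X$, and their leading monomials include all products of two incomparable variables and all minimal violations of the conditions $S_i\le r_i$. By Theorem~\ref{thm:main}, every monomial in $\inn_\omega(\cJ_X)$ is divisible by one of these.
\end{proof}

\begin{remark}
In \cite[Theorem~B]{AGH} the sums run over all of $\symm_D$. Such a sum equals $|D_1|!\cdots|D_d|!\,\pp_D$. The two bases therefore agree up to scalars whenever those sums are nonzero, and in particular in characteristic zero.
\end{remark}

Since a Gr\"obner basis generates its ideal, we also recover a case of \cite[Corollary~4.4]{KLS14}, which was proved there by Frobenius splitting.

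\begin{cor}
If $X=\bigcap_i\Pi_{S_i\le r_i}$ is nonempty, then $\cJ_X=\cJ_{\gr(k,n)}+\sum_i\cJ_{\Pi_{S_i\le r_i}}$. In particular, the scheme-theoretic intersection of the varieties $\Pi_{S_i\le r_i}$ is reduced.
\end{cor}

\end{document}
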